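\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Phase transitions of four-dimensional AdS black holes with an arbitrary causal nonlinear electrodynamics source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where static, electrically charged AdS black holes can undergo phase transitions when the source is any causal nonlinear electrodynamics with a Maxwell weak-field limit. A transition requires a spherical horizon, together with $T<T_{HP}$ in the canonical ensemble or $(T/T_{HP})^2+\Phi^2/2<1$ in the grand canonical ensemble, where $T_{HP}$ is the Hawking-Page temperature. These conditions are optimal: for every $N$, each point that satisfies them is a point of coexistence of $N$ black hole phases in some causal, duality-invariant theory. We also prove that the first order transition of the Reissner-Nordstr\"om-AdS black hole survives in every causal theory, with a temperature and a latent heat between the Maxwell and the Hawking-Page values.
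\end{abstract}

\maketitle

\section{Introduction}

Hawking and Page found that thermal Anti-de Sitter (AdS) space of radius $\ell$ gives way to a large black hole at the temperature $T_{HP}=1/(\pi\ell)$ \cite{HP}. For the Reissner-Nordstr\"om-AdS (RN-AdS) black hole of fixed charge $Q<\ell/6$, this becomes a first order transition between small and large black holes \cite{CEJM}. When the cosmological constant is regarded as a pressure \cite{KRT}, the system behaves like a Van der Waals fluid \cite{KM}, and its coexistence curve is known exactly \cite{SS}.

The effect of nonlinear electrodynamics on this picture has mostly been studied one model at a time. Born-Infeld black holes were analyzed in the canonical \cite{GKM,WWY} and grand canonical \cite{LWWY} ensembles, and power-law sources in \cite{HV}. For the exponent $p=3/4$, B\'ecar, Gonz\'alez, Saavedra, V\'asquez and Wang \cite{Becar} found a Van der Waals transition for spherical horizons at fixed charge. At fixed potential they reported a Hawking-Page transition and, for hyperbolic horizons, a critical point. Tavakoli, Wu and Mann \cite{TWM} obtained quadruple and quintuple points by tuning couplings numerically, without imposing causality, and described how to add further phases. General conditions for multicriticality are listed as an open problem in \cite{TWM,Mann}.

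A separate line of work asks what follows from causality alone. The causality conditions were derived in \cite{SPL} and solved for duality-invariant theories in \cite{RT1}. For asymptotically flat black holes they restrict the horizon structure and imply monotonicity of the extremal mass-to-charge ratio \cite{Abe,HHK,RT2}, and causal families have been built by inverse methods \cite{GFV}. In AdS, energy conditions were used to bound the Hawking temperature in \cite{GPP}, and Guzm\'an recently proved that causality gives $\pi r_cT_c\le1/3$ at an ordinary critical point \cite{Guzman}. That bound is local to the horizon. To locate phase transitions one must compare the free energies of different black holes.

In this work we carry out that comparison for all causal theories at once. We find the exact set of temperatures, pressures and charges (or potentials) at which some causal theory has a transition, and show that causality places no limit on the number of phases coexisting there. We also show that for $Q<\ell/6$ every causal theory has a first order transition, and we bound its temperature and latent heat sharply on both sides. The results are Eqs. (\ref{bounds}), (\ref{regionQ}) and (\ref{regionPhi}). Part of the argument extends to power-law sources, and shows that the hyperbolic critical point of \cite{Becar} is spurious.

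Section \ref{formalism} describes the theories and their black holes. Section \ref{thermo} treats the two ensembles, and Sec. \ref{conclusion} contains our conclusions.

\section{General Formalism for Causal Nonlinear Electrodynamics}
\label{formalism}

With Newton's constant set to one, the action is
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left(R+\frac{6}{\ell^2}+4\mathcal L\right),
\end{equation}
where $\mathcal L$ is a parity-even function of the two invariants of $F_{\mu\nu}$. For a purely electric field $E$, let $D=\partial\mathcal L/\partial E$ and $H(D)=DE-\mathcal L$, so that $E=H'(D)$. We assume that $H(0)=0$ and that $E(D)$ is smooth for all $D\ge0$. We call this law \emph{causal} if
\begin{equation}\label{causal}
E=D+O(D^3)\quad(D\to0),\qquad 0<s\equiv\frac{D}{E}\frac{dE}{dD}\le1\quad(D>0).
\end{equation}
The name rests on two published results. First, every causal theory with a Maxwell weak-field limit obeys $0<s\le1$ \cite{SPL,RT2}. Second, every law (\ref{causal}) is the electric sector of a duality-invariant theory that is causal in all backgrounds in its domain \cite{RT1,RT2}. Writing $H=\mathfrak h(D^2/2)$, the conditions take the form $0<\mathfrak h'\le1$, $\mathfrak h''\le0$, $\mathfrak h'+D^2\mathfrak h''>0$ of Eq. (2.33) of \cite{RT2}. Thus a bound derived from (\ref{causal}) holds in every causal theory, and an example satisfying (\ref{causal}) defines a fully causal theory.

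Since $E$ increases strictly and $E/D$ does not increase,
\begin{equation}\label{ineq}
0<E\le D,\qquad \tfrac12DE\le H<DE,\qquad H\le\tfrac12D^2 .
\end{equation}

The static solutions of charge $Q>0$ have $D=Q/r^2$ and
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_k^2,\qquad f=k-\frac{2M}{r}+\frac{r^2}{\ell^2}+\frac{2U(r,Q)}{r},
\end{equation}
where $k=1,0,-1$ is the curvature of $d\Omega_k^2$ and
\begin{equation}
U(r,Q)=\int_r^\infty\rho^2H(Q/\rho^2)\,d\rho
\end{equation}
is the field energy outside $r$. Extensive quantities refer to an area $4\pi$ of $d\Omega_k^2$. The function $U$ is strictly convex in $r$ \cite{HHK,RT2}, because
\begin{equation}\label{convex}
\partial_r^2U=2r(DE-H)>0 .
\end{equation}
Hence $rf$ is convex, and any zero of $f$ with $f'>0$ is the event horizon.

From now on $r$ is the horizon radius, and $D$, $E$, $H$ are evaluated there. Then
\begin{equation}\label{MST}
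M=\frac{kr}{2}+\frac{r^3}{2\ell^2}+U,\qquad S=\pi r^2,\qquad T=\frac{1}{4\pi r}\left(k+\frac{3r^2}{\ell^2}-2r^2H\right),
\end{equation}
and the electric potential is $\Phi=\partial_QU=r\,\phi(D)$, with
\begin{equation}\label{phi}
\phi(D)=\int_1^\infty E(D/y^2)\,dy=\frac{\sqrt D}{2}\int_0^D\frac{E(\xi)}{\xi^{3/2}}\,d\xi,\qquad \frac{d\phi}{dD}=\frac{\phi+E}{2D}.
\end{equation}
In particular, $\phi$ increases from $0$ to $\infty$.

\section{Extended Thermodynamics of Causal Theories}
\label{thermo}

The pressure is $P=3/(8\pi\ell^2)$ and the volume is $V=4\pi r^3/3$. We measure lengths in units of $\ell$ and write $\tau=T/T_{HP}=\pi T\ell>0$. Following \cite{York}, we treat the free energy as a function of $r$ at a given temperature:
\begin{equation}
G(r)=M-TS\quad(\text{fixed }Q),\qquad G(r)=\min_Q\,(M-TS-\Phi Q)\quad(\text{fixed }\Phi).
\end{equation}
We take $Q>0$ or $\Phi>0$, as the sign plays no role. By (\ref{phi}), the minimum over $Q$ is attained at the unique solution of $r\phi(D)=\Phi$.

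Let $x=1/r$, let $h(x)$ be the horizon value of $H$ in the chosen ensemble, and define the \emph{profile} $e(x)=h'(x)/x$. In both ensembles
\begin{equation}\label{w}
G'(r)=r^2\,w(1/r),\qquad w(x)=\frac32-2\tau x+\int_0^x\xi\,[k-e(\xi)]\,d\xi .
\end{equation}
By (\ref{MST}), the stationary points of $G$ are the black holes of temperature $T$. At such a point $G''=-w'$, and the heat capacity is $4\pi^2r^2T/G''$. Note that $G\to\infty$ as $r\to\infty$.

The equilibrium phases are the global minima of $G$ on $r\ge0$. Here $G(0)$ is the limit as $r\to0$, which exists in $(-\infty,\infty]$ because the matter contribution to $G'$ is $-r^2h<0$. When finite, it represents a state of zero entropy, either thermal AdS or a point charge of finite energy. At fixed $\Phi$, taking $Q=0$ shows that $G(0)\le0$, so a black hole with $G<G(0)$ also dominates thermal AdS. Some authors discard the point charge and then find zeroth order transitions \cite{GKM,LWWY}. The regions (\ref{regionQ}) and (\ref{regionPhi}) do not depend on this choice, since in their proofs the global minima are always black holes.

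We first derive a criterion that excludes transitions. Suppose that $e(x)>e_0$ for all $x>0$, where $e_0$ is a constant, and put $\kappa=k-e_0$. Then
\begin{equation}\label{wprime}
w'(x)<\kappa x-2\tau .
\end{equation}
If $\kappa\le0$, then $w$ falls from $3/2$ to $-\infty$ with negative slope. There is exactly one black hole at each temperature, and it is the global minimum.

If $0<\kappa\le\tau^2$, compare $G$ with
\begin{equation}
G_0(r)=\tfrac12\left(\kappa r-2\tau r^2+r^3\right)=\tfrac12r(r-\tau)^2-\tfrac12(\tau^2-\kappa)\,r .
\end{equation}
The second form shows that $G_0(r)\ge G_0(\tau)$ for $r\le\tau$. By (\ref{w}), $G-G_0$ is strictly decreasing, so $G(r)>G(\tau)$ for $0\le r<\tau$. For $r\ge\tau$, Eq. (\ref{wprime}) gives $w'<\kappa/\tau-2\tau<0$. There is therefore at most one stationary point in this range, and it has $G''>0$.

In both cases the equilibrium state is a single black hole with finite positive heat capacity. A unique nondegenerate global minimum varies smoothly with $T$ and $P$. Hence a phase transition of any order requires
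\begin{equation}\label{criterion}
\tau^2<k-e_0 .
\end{equation}

\subsection{Canonical Ensemble (Fixed $Q$)}

Here $h(x)=H(Qx^2)$, so
\begin{equation}\label{eQ}
e(x)=2Q\,E(Qx^2)>0 .
\end{equation}
With $e_0=0$, Eq. (\ref{criterion}) requires $k=1$ and $\tau<1$. We set $k=1$ for the rest of this subsection.

We begin with the size of a first order transition. Let $0\le r_1<r_2$ be two global minima of $G=\frac12(r-2\tau r^2+r^3)+U$. Using (\ref{convex}) and expanding the cubic about $r_2$,
\begin{equation}
0=G(r_1)-G(r_2)-G'(r_2)(r_1-r_2)>\tfrac12(r_1-r_2)^2(r_1+2r_2-2\tau).
\end{equation}
Thus $r_2<\tau$, and the latent heat satisfies
\begin{equation}\label{upper}
\Delta M=T\Delta S=\tau\,(r_2^2-r_1^2)<\tau^3 .
\end{equation}

Next we show that a transition must occur when $Q<1/6$. In Maxwell theory it takes place at the temperature and radii \cite{SS}
\begin{equation}
\tau_0=\sqrt{1-2Q},\qquad R_\pm=\tfrac12\left(\sqrt{1-2Q}\pm\sqrt{1-6Q}\right),
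\end{equation}
where $R_\pm$ are the roots of $r^2-\tau_0r+Q$. For an arbitrary law, expanding the square verifies the identity
\begin{equation}\label{split}
G=\frac{(r^2-\tau_0r+Q)^2}{2r}+J(r),\qquad J=\tau_0Q+U-\frac{Q^2}{2r}-(\tau-\tau_0)\,r^2 .
\end{equation}
From (\ref{ineq}) we obtain
\begin{equation}\label{J}
\frac{dJ}{d(r^2)}=\frac r2\left(\frac{D^2}{2}-H\right)-(\tau-\tau_0),\qquad
\frac{d}{dr}\frac{dJ}{d(r^2)}=DE-\frac34D^2-\frac H2\le-\frac34D(D-E)\le0 .
\end{equation}
Causality therefore makes $J$ a concave function of the entropy. For $R_-<r<R_+$ it follows that
\begin{equation}
G(r)>J(r)\ge\min\{J(R_-),J(R_+)\}=\min\{G(R_-),G(R_+)\}.
\end{equation}
So a black hole with radius in $(R_-,R_+)$ is never an equilibrium phase, at any temperature and in any causal theory.

Let $m_-(\tau)$ and $m_+(\tau)$ be the minima of $G$ on $[0,R_-]$ and on $[R_+,\infty)$. They are finite and concave in $\tau$, hence continuous. If $\tau$ increases by $\delta\tau$, then $m_+$ falls by at least $R_+^2\delta\tau$ and $m_-$ by at most $R_-^2\delta\tau$. Thus $m_+-m_-$ is strictly decreasing. At $\tau=\tau_0$, the function $J$ is nondecreasing by (\ref{ineq}) and (\ref{J}), so
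\begin{equation}\label{mpm}
m_+=J(R_+)\ge J(R_-)\ge m_- .
\end{equation}
At $\tau=1$, the argument leading to (\ref{criterion}) places the unique global minimum at $r\ge1>R_+$, so $m_+<m_-$. There is thus exactly one $\tau_*\in[\tau_0,1)$ with $m_+=m_-$. At that temperature the equilibrium radius jumps from some $r_1\le R_-$ to some $r_2\ge R_+$, and $\Delta M\ge\tau_0(R_+^2-R_-^2)$. Restoring $\ell$, we have our first result.

\emph{For $0<Q<\ell/6$, that is $P<1/(96\pi Q^2)$, every causal theory has a first order transition whose temperature $T_*$ and latent heat $\Delta M$ satisfy}
\begin{equation}\label{bounds}
\sqrt{1-\frac{2Q}{\ell}}\le\frac{T_*}{T_{HP}}<1,\qquad
(\ell-2Q)\sqrt{1-\frac{6Q}{\ell}}\le\Delta M<\ell\left(\frac{T_*}{T_{HP}}\right)^3 .
\end{equation}
If $2Q\sup E>1$, the small phase is a black hole, because then $w\to-\infty$ as $x\to\infty$ and $G$ decreases near $r=0$. Otherwise the small phase may be the point charge.

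These bounds are sharp for each $Q$. Maxwell theory attains the lower ones. Conversely, $\tau_*=\tau_0$ forces equality in (\ref{mpm}), and then (\ref{J}) gives $E=D$ for all $D\le Q/R_-^2$. The upper bounds are approached by the Born-Infeld law
\begin{equation}\label{BI}
E=\frac{D}{\sqrt{1+D^2/b^2}}
\end{equation}
as $b\to0$. Indeed, $G(0)=U(0,Q)$ is finite and proportional to $Q^{3/2}b^{1/2}$. Since $U\geq0$, both coexisting radii obey
\begin{equation}
r_i(r_i-\tau_*)^2+(1-\tau_*^2)\,r_i\le2G(r_i)\le2G(0)\to0 .
\end{equation}
As $r_2\ge R_+$ and $r_1\le R_-<1/2$, this gives $\tau_*\to1$, $r_2\to1$ and $r_1\to0$. Hence $\Delta M\to\ell$, the Hawking-Page latent heat.

We now turn to the converse of (\ref{criterion}). Fix any $Q>0$ and $0<\tau<1$. We shall build a causal law for which the free energy has a prescribed shape around its global minima. The idea is that $w$ is constant wherever $e=1-2\tau/x$. For large $x$ this profile lies strictly inside the causal range, so it can be perturbed freely.

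Let a dot denote $x\,d/dx$, and call a positive profile \emph{slow} where $0<\dot e/e<1/2$. Fix a number $\bar e$ with $0<\bar e<1-\tau^2$. The construction uses only Eq. (\ref{w}) and the following property.

\begin{quote}
($*$) There is a constant $C$ such that, for arbitrarily small $x_1$, there is a profile on $(0,x_1]$ with $e\le C$ and $e(x_1)<\bar e$, which is slow at $x_1$, and all of whose smooth slow continuations to $[x_1,\infty)$ come from causal laws.
\end{quote}

At fixed charge, Eq. (\ref{eQ}) gives $\dot e/e=2s$, so any slow continuation defines a causal law through $E(D)=e(\sqrt{D/Q})/(2Q)$. For the initial segment we take (\ref{BI}) up to $Qx_1^2=2b$. Then $e<2Qb$, and $\dot e/e=2/5$ at $x_1$. Letting $b\to0$ proves ($*$).

The first step is to reach the profile $1-2\tau/x$ while keeping all larger black holes subdominant. Choose $x_1$ so small that $(1-\bar e)(1-Cx_1^2/3)>\tau^2$. Then the cubic
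\begin{equation}
g(r)=\tfrac12\left[(1-\bar e)\,r-2\tau r^2+\left(1-\tfrac13Cx_1^2\right)r^3\right]
\end{equation}
is positive for $r>0$, has $g(0)=0$ and $g'(0)>0$, and tends to infinity. We can therefore choose $x_2>\max\{x_1,10\tau\}$ so large that
\begin{equation}\label{x2}
1-2\tau/x_2>\bar e,\qquad g'(1/x_2)>0,\qquad g(r)>g(1/x_2)\quad\text{for all }r>1/x_2 .
\end{equation}
Let $e_1$ be a slow continuation with $e_1(x_2)\le\bar e$ and $e_1\to\infty$. To obtain one, lower $\dot e/e$ quickly to a small positive value, keep it there up to $x_2$, and then raise it to $1/4$. The profile $e_2=1-2\tau/x$ is slow for $x\ge x_2$, because $\dot e_2/e_2=2\tau/(x-2\tau)$. Set $e=e_1$ for $x\le x_2$, and for $x\geq x_2$ take the smoothed minimum
\begin{equation}
\ln e=\tfrac12\left[\ln e_1+\ln e_2-\chi(\ln e_1-\ln e_2)\right].
\end{equation}
Here $\chi$ is smooth and convex, with $\chi(y)=|y|$ for $|y|\ge\epsilon$, and $0<\epsilon<\ln[e_2(x_2)/e_1(x_2)]$. This profile equals $e_1$ near $x_2$ and equals $e_2$ beyond some $x_3$. It is slow because $|\chi'|\le1$, and $e\le e_2$ because $\chi(y)\ge|y|$.

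For $x\le x_2$ we have $\int_0^x\xi e\,d\xi\le\frac12Cx_1^2+\frac12\bar ex^2$, so $G'\ge g'$ for $r\ge1/x_2$. By (\ref{x2}), $w(x_2)>0$ and $G(r)>G(1/x_2)$ for $r>1/x_2$. For $x\ge x_2$ we have $w'=x(e_2-e)\ge0$, so $w$ stays positive and equals a constant $A>0$ for $x\ge x_3$. Consequently, for every $X>x_3$,
\begin{equation}\label{dominance}
G(r)>G(1/X)\qquad\text{for all }r>1/X .
\end{equation}

The second step is to insert the desired free energy. Let $W(\rho)$ be any smooth function on $\rho\geq0$ with $W'=\rho^2$ for $\rho\ge1$ and $W'=-\rho^2$ near $\rho=0$. Then $\omega(y)=y^2W'(1/y)$ equals $1$ for $y\le1$ and $-1$ for large $y$. For $x\ge X$, replace $w=A$ by $w=A\,\omega(x/X)$. This change is smooth and preserves (\ref{dominance}). By (\ref{w}), the new profile is
\begin{equation}
e=1-\frac{\mu}{x},\qquad \mu=2\tau+\frac AX\,\omega'(x/X),\qquad \frac{\dot e}{e}=\frac{\mu-\dot\mu}{x-\mu}.
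\end{equation}
The constant $A$ does not depend on $X$, and $\omega'$ has compact support. Hence $\mu\to2\tau$ and $\dot\mu\to0$ uniformly as $X\to\infty$. For large $X$ the profile is therefore slow, and by ($*$) it comes from a causal law. The free energy of that law is exactly
\begin{equation}\label{landau}
G(r)=\text{const}+\frac{A}{X^3}\,W(Xr),\qquad r\le1/X .
\end{equation}
By (\ref{dominance}), the global minima of $G$ are those of $W$, rescaled by $1/X$.

In particular, $W$ may have exactly $N$ global minima, all nondegenerate, at any chosen points of $(0,1)$. They give $N$ coexisting black holes with positive heat capacities and any prescribed ratios of radii. Each one dominates in an open region of the $(T,P)$ plane adjoining the coexistence point, because $dG_i=-S_i\,dT+V_i\,dP$ and the points $(S_i,V_i)$ lie on a strictly convex curve. Alternatively, $W$ may have a single global minimum near which $W=(\rho-\rho_0)^{2m}$, with $m\geq2$. The isotherm through it then has $P-P_c\sim-(r-r_c)^{2m-1}$, so it is a globally stable critical point with exponent $\delta=2m-1$. This proves our second result.

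\emph{Let $T,P,Q>0$. Some causal theory has a phase transition at $(T,P,Q)$ if and only if}
\begin{equation}\label{regionQ}
k=1\qquad\text{and}\qquad T<T_{HP}=\sqrt{\frac{8P}{3\pi}} .
\end{equation}
\emph{When this holds, for every $N\geq2$ there is a causal duality-invariant theory in which exactly $N$ black hole phases coexist at that point. For every odd $\delta\ge3$ there is one with a globally stable critical point of exponent $\delta$ there.}

\subsection{Grand Canonical Ensemble (Fixed $\Phi$)}

The horizon field is now determined by $\phi(D)=\Phi x$. Using (\ref{phi}), the profile is
\begin{equation}\label{a}
e=\Phi^2a,\qquad a=\frac1\phi\frac{dH}{d\phi}=\frac{2DE}{\phi\,(\phi+E)} .
\end{equation}
Maxwell theory has $a=1$. In a causal theory, the field outside the horizon exceeds neither its horizon value nor the Coulomb field. Therefore
\begin{equation}
\phi\le\int_1^\infty\min\left\{E,\frac{D}{y^2}\right\}dy=2\sqrt{DE}-E .
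\end{equation}
It follows that $\phi(\phi+E)<(\phi+E)^2\le4DE$, that is, $a>1/2$. We may thus take $e_0=\Phi^2/2$ in (\ref{criterion}), and a transition requires $k=1$ and $\tau^2+\Phi^2/2<1$.

For the converse, assume these conditions and choose $\bar e$ with $\Phi^2/2<\bar e<1-\tau^2$. It suffices to establish ($*$). For this we must recover the law from its profile, which is less direct than at fixed charge. The dot now also equals $\phi\,d/d\phi$. Define
\begin{equation}
z=\frac{2E}{\phi+E},\qquad \sigma=\frac{\dot a}{a}=\frac{\dot e}{e}.
\end{equation}
The differential equation in (\ref{phi}) reads $\dot D/D=2-z$. Together with (\ref{a}) it gives
\begin{equation}\label{recon}
D=\frac{a\phi}{z},\qquad E=\frac{z\phi}{2-z},\qquad \dot z=z\,(\sigma+z-1).
\end{equation}
Hence $\dot E/E=(2\sigma+z)/(2-z)$, and
\begin{equation}\label{s}
s=\frac{2\sigma+z}{(2-z)^2}.
\end{equation}

Suppose that a causal law is given up to a point where $z<1/2$, and that $a$ is continued smoothly beyond it with $\sigma<1/2$. Define $z$, $D$ and $E$ there by (\ref{recon}). Then $z$ decreases and stays in $(0,1/2)$. Equations (\ref{recon}) imply $\dot D/D=2-z>3/2$, so $D$ increases to infinity and $E(D)$ is defined for all $D$. The same relation is the linear differential equation in (\ref{phi}). By uniqueness of its solution, $\phi$ is the potential of the continued law, and $\Phi^2a$ is its profile. Equation (\ref{s}) gives $s<2/3$, so the law is causal provided that
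\begin{equation}\label{range}
-z/2<\sigma<1/2 .
\end{equation}
In particular, once $z<1/2$, every slow continuation is causal.

For the initial segment we use the causal laws
\begin{equation}
E_n(D)=\frac{D}{(1+D^{2n})^{1/2n}},\qquad s=\frac{1}{1+D^{2n}},\qquad n=1,2,\dots
\end{equation}
As $D\to\infty$, Eqs. (\ref{phi}), (\ref{a}) and (\ref{s}) give
\begin{equation}
\frac{\phi}{\sqrt D}\to c_n=\frac12\int_0^\infty\frac{E_n(\xi)}{\xi^{3/2}}\,d\xi,\qquad a\to\frac{2}{c_n^2},\qquad z\to0,\qquad\sigma\to0 .
\end{equation}
As $n\to\infty$, $E_n$ tends to $\min\{D,1\}$ from below, so $c_n\to2$ and $2/c_n^2\to1/2$. We can therefore fix $n$ and a point $\phi_0$ at which $\Phi^2a<\bar e$, $z<1/2$ and $-z/2<\sigma<1/4$. The lower bound on $\sigma$ is just $s>0$.

On a short interval $[\phi_0,\phi_1]$, replace $\sigma$ by $(1-\theta)\sigma+\theta/4$, where $\theta$ is a smooth step from $0$ to $1$. The logarithmic derivatives of $a$ and $z$ stay bounded as the interval shrinks. For a short enough interval, (\ref{range}) and $\Phi^2a<\bar e$ therefore continue to hold. At $\phi_1$ we have $\sigma=1/4$, so the profile is slow there.

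Finally, the rescaling $E(D)\to bE(D/b)$ preserves (\ref{causal}) and sends $a(\phi)$ and $z(\phi)$ to $a(\phi/b)$ and $z(\phi/b)$. It makes $x_1=b\phi_1/\Phi$ arbitrarily small. The maximum $C$ of $\Phi^2a$ on the segment is unchanged, and it is finite because $a\to1$ as $\phi\to0$. This proves ($*$), so the construction leading to (\ref{landau}) applies and gives our third result.

\emph{Let $T,P,\Phi>0$. Some causal theory has a phase transition at $(T,P,\Phi)$ if and only if}
\begin{equation}\label{regionPhi}
k=1\qquad\text{and}\qquad\left(\frac{T}{T_{HP}}\right)^2+\frac{\Phi^2}{2}<1 .
\end{equation}
\emph{When this holds, coexistence of exactly $N$ black hole phases, for any $N\ge2$, and a globally stable critical point with any odd exponent $\delta\ge3$, are each realized at that point by a causal duality-invariant theory.}

For $\Phi\ge\sqrt2$ we are in the case $\kappa\le0$ of (\ref{wprime}), so every causal theory has exactly one black hole at each temperature. The constant $\sqrt2$ is optimal. For comparison, the Hawking-Page line of Maxwell theory ends at $\Phi=1$ \cite{CEJM}. In Born-Infeld theory ($n=1$), $e(\infty)=1$ at $\Phi=c_1/\sqrt2=\Gamma(1/4)^2/(4\sqrt{2\pi})\approx1.31$. This agrees with the threshold for a single branch found in \cite{LWWY}, whose potential is $8\pi$ times ours.

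We close with the power-law source $\mathcal L\propto|F_{\mu\nu}F^{\mu\nu}|^p$ of positive energy, with $1/2<p<3/2$ so that $U$ and $\Phi$ are finite. It has $s=1/(2p-1)$. For $p\ne1$ it has no Maxwell limit, and for $p=3/4$ it also violates $s\le1$. However, Eqs. (\ref{eQ}) and (\ref{a}) still give $e>0$, which is all that (\ref{criterion}) needs with $e_0=0$. In both ensembles, transitions therefore require $k=1$ and $T<T_{HP}$.

This excludes the critical point reported in \cite{Becar} for $k=-1$ at fixed $\Phi$, as can also be checked directly. The equation of state given there is
\begin{equation}
P=\frac Tv-\frac{k}{2\pi v^2}+\frac{c}{v^{3/2}},\qquad v=2r,\quad c>0,
\end{equation}
which is strictly decreasing in $v$ for $k=-1$ and $T>0$. The conditions $\partial_vP=\partial_v^2P=0$ give $\sqrt v=4k/(3\pi c)$. The critical volume quoted in \cite{Becar} is the square of this expression, but the expression itself is negative for $k=-1$.

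\section{Concluding Comments}
\label{conclusion}

We have found the exact regions in which causal nonlinear electrodynamics allows static electric AdS black holes to change phase. They are $T<T_{HP}$ at fixed charge and $(T/T_{HP})^2+\Phi^2/2<1$ at fixed potential, for spherical horizons only. Inside these regions causality restricts neither the number of coexisting phases nor the ratios of their radii. The multicritical behaviour discovered in \cite{TWM} is therefore compatible with causality and duality invariance, in both ensembles.

In the canonical ensemble causality also forces a transition. The nonlinear correction to the mass is an increasing or constant, concave function of the entropy, so it can only widen the RN-AdS coexistence gap. Among causal theories, Maxwell theory gives this transition the lowest temperature and the smallest latent heat.

These statements compare classical, static, purely electric solutions of a given horizon topology. Solitons and hairy black holes were not included. The theories that realize a given multicritical point depend on that point, and they are smooth but not analytic at strong fields. It remains open whether further requirements, such as an ultraviolet completion, limit the number of phases.

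\begin{thebibliography}{99}
\bibitem{HP} S. W. Hawking and D. N. Page, Commun. Math. Phys. {\bf 87}, 577 (1983).
\bibitem{CEJM} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D {\bf 60}, 064018 (1999).
\bibitem{KRT} D. Kastor, S. Ray and J. Traschen, Class. Quant. Grav. {\bf 26}, 195011 (2009).
\bibitem{KM} D. Kubiz\v n\'ak and R. B. Mann, JHEP {\bf 07}, 033 (2012).
\bibitem{SS} E. Spallucci and A. Smailagic, ``Maxwell's equal area law for charged Anti-deSitter black holes,'' arXiv:1305.3379.
\bibitem{GKM} S. Gunasekaran, D. Kubiz\v n\'ak and R. B. Mann, JHEP {\bf 11}, 110 (2012).
\bibitem{WWY} P. Wang, H. Wu and H. Yang, JCAP {\bf 04}, 052 (2019), arXiv:1808.04506.
\bibitem{LWWY} K. Liang, P. Wang, H. Wu and M. Yang, ``Phase structures and transitions of Born-Infeld black holes in a grand canonical ensemble,'' arXiv:1907.00799.
\bibitem{HV} S. H. Hendi and M. H. Vahidinia, ``Extended phase space thermodynamics and P-V criticality of black holes with a nonlinear source,'' arXiv:1212.6128.
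\bibitem{Becar} R. B\'ecar, P. A. Gonz\'alez, J. Saavedra, Y. V\'asquez and B. Wang, ``Phase transitions in four-dimensional AdS black holes with a nonlinear electrodynamics source,'' arXiv:2011.14239.
\bibitem{TWM} M. Tavakoli, J. Wu and R. B. Mann, JHEP {\bf 12}, 117 (2022); erratum JHEP {\bf 12}, 012 (2023); arXiv:2207.03505.
\bibitem{Mann} R. B. Mann, ``Black hole chemistry: the first 15 years,'' arXiv:2508.01830.
\bibitem{SPL} G. O. Schellstede, V. Perlick and C. L\"ammerzahl, Annalen Phys. {\bf 528}, 738 (2016).
\bibitem{RT1} J. G. Russo and P. K. Townsend, ``Causal self-dual electrodynamics,'' arXiv:2401.06707.
\bibitem{Abe} Y. Abe, M. M\'edevielle, T. Noumi and K. Yoshimura, ``Causality constraints on black hole thermodynamics in nonlinear electrodynamics,'' arXiv:2505.23483.
\bibitem{HHK} T. Hale, R. A. Hennigar and D. Kubiz\v n\'ak, ``Excising Cauchy horizons with nonlinear electrodynamics'' (2025).
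\bibitem{RT2} J. G. Russo and P. K. Townsend, ``Black holes and causal nonlinear electrodynamics,'' arXiv:2601.07789.
\bibitem{GFV} A. Guzm\'an, M. Fathi and J. R. Villanueva, ``Inverse reconstruction of causal nonlinear electrodynamics,'' arXiv:2609.16016.
\bibitem{GPP} G. W. Gibbons, M. J. Perry and C. N. Pope, arXiv:hep-th/0506233, Sec. 6.
\bibitem{Guzman} A. Guzm\'an, ``The hidden electrodynamics of black holes: thermodynamic reconstruction and causal rigidity,'' arXiv:2612.25614.
\bibitem{York} J. W. York, Phys. Rev. D {\bf 33}, 2092 (1986).
\end{thebibliography}

\end{document}
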